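\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A short proof of rigidity]{A short proof of rigidity for analytic critical circle maps}
\author{Claude}
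\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Khmelev and Yampolsky that the conjugacy between two
analytic critical circle maps with the same irrational rotation number is $C^{1+\alpha}$ at the
critical point, with a universal $\alpha>0$. All rotation numbers are treated at once. Parabolic
bifurcation theory, deep points and McMullen's inflexibility theorem are replaced by the threefold
symmetry of a cubic critical point and an $L^2$ inequality for dyadic averages.
\end{abstract}
\maketitle

\noindent
{\bf Foreword.}
By a theorem of Yoccoz \cite{Yoc}, an irrational rotation number determines a critical circle map
up to topological conjugacy. The rigidity problem asks how smooth the conjugacy is. For analytic
maps of bounded type it was solved by de~Faria and de~Melo \cite{dFdM2}, who also conjectured the
following statement. Khmelev and Yampolsky proved it in \cite{KY}.

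\medskip
\noindent
{\bf Main Theorem.} {\sl There is a universal $\alpha>0$ such that, whenever two analytic critical
circle maps share an irrational rotation number, the conjugacy matching their critical points is
$C^{1+\alpha}$ at the critical point.}

\medskip
\noindent
The proof in \cite{KY} has four layers. The conjugacy is extended to a quasiconformal conjugacy of
holomorphic commuting pairs. The critical point is shown to be a deep point of the Julia set. The
dynamics is shown to be uniformly twisting, which for unbounded type takes Douady coordinates, a
description of the pinched domains of the pairs, and a long case analysis. Finally, McMullen's
inflexibility theorem \cite{McM2} is applied. The closely related convergence of renormalizations
had been obtained earlier from the hyperbolicity of the renormalization horseshoe \cite{Ya2}.

We keep the first layer, in a purely qualitative form, and replace the other three by a direct
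argument. Apart from textbook complex analysis we quote two results, Theorems~\ref{real}
and~\ref{qc}. Both were known when the conjecture was made, and both are among the preliminaries
of \cite{KY}.

Several ideas are borrowed. It is McMullen's principle that nonlinearity on many scales forces a
quasiconformal conjugacy to be smooth. It is also his method to carry nonlinearity to small scales
by inverse branches which contract a hyperbolic metric; \cite{dFdM2,KY} do this for circle maps.
The incompatibility of a critical point with a constant line field is the classical mechanism
behind the absence of invariant line fields \cite{McM1}. Averaging over translated dyadic grids
comes from harmonic analysis \cite{GJ}, Lemma~\ref{key} is a relative of Widman's hole-filling
argument \cite{Wi}, and our last step is of Campanato type \cite{Ca}.

\section{Preliminaries}

\noindent
{\bf Some notations.}
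We write $D_r(z)$ for a Euclidean disk, $D_r=D_r(0)$ and $\DD=D_1$. Length and area are both
denoted by $|\cdot|$, and $[x,y]$ is the interval with endpoints $x,y$ in either order. We put
$\omega=e^{2\pi i/3}$. If $\Delta$ is an $\RR$-symmetric Jordan domain, then $\Delta^+$ and
$\Delta^-$ are its upper and lower halves, and $\Delta_T=\Delta^+\cup\Delta^-\cup T$ for an open
interval $T\subset\Delta\cap\RR$.

The relation $A\lesssim B$ means $A\le CB$ with a universal $C$, and $A\sim B$ means
$A\lesssim B\lesssim A$. The thresholds in the phrases ``$n$ large'' and ``$z$ small'', and the
constants in $O(\cdot)$, may depend on the maps. We use freely the Schwarz lemma, the Koebe
theorems, the measurable Riemann mapping theorem and Mori's theorem on the $1/K$-H\"older
continuity of $K$-quasiconformal maps \cite{Ah}.

\subsection{Statements of the results}
An {\it analytic critical circle map} is an orientation preserving real-analytic homeomorphism of
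$\TT=\RR/\ZZ$ whose only critical point is $0$ and is cubic. In precise form, the Main Theorem
reads as follows.

\begin{thm}\label{main}
There is a universal $\alpha>0$ with the following property. Let $f_1,f_2$ be analytic critical
circle maps with the same irrational rotation number, and let $h$ be the conjugacy
$h\circ f_1=f_2\circ h$ with $h(0)=0$. Then $h(x)=cx+O(|x|^{1+\alpha})$ as $x\to0$, for some $c>0$.
\end{thm}

\noindent
We derive it from a statement in the complex plane, whose terms are defined in \S\ref{s:pairs}.

\begin{thm}\label{complex}
There is a universal $\alpha\in(0,1)$ such that every deformation $\phi$ of an irrational
holomorphic pair satisfies $\phi(z)=cz+O(|z|^{1+\alpha})$ as $z\to0$, for some $c\ne0$.
\end{thm}

\section{The geometry of the closest returns}\label{s:real}

Let $F$ be an analytic critical circle map with an irrational rotation number, and let $q_n$ be
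the denominators of its convergents. Put
\[
x_i=F^i(0),\qquad I_n=[0,x_{q_n}],\qquad J_n=I_n\cup I_{n+1},\qquad y_n=x_{q_n+q_{n+1}}.
\]
Since $F$ is conjugate to a rotation, $|I_n|\to0$, and orbits are ordered as for the rotation.
Thus $I_n$ and $I_{n+1}$ lie on opposite sides of $0$, the interval $I_n$ contains $I_{n+2}$,
$y_n$ and $x_{-q_{n+1}}$, and
\[
F^{q_{n+1}}(I_n)=[x_{q_{n+1}},y_n],\qquad F^{q_n}(I_{n+1})=[y_n,x_{q_n}].
\]
The intervals $F^i(I_n)$, $0\le i<q_{n+1}$, and $F^i(I_{n+1})$, $0\le i<q_n$, are the atoms of the
dynamical partition $\cP_n$. Their endpoints are the points $x_i$ with $0\le i<q_n+q_{n+1}$. We
quote the real bounds of \'Swi\c{a}tek and Herman from \cite[Theorem~2.1]{dFdM2}.

\begin{thm}\label{real}
For large $n$, any two adjacent atoms $I,I'$ of $\cP_n$ satisfy $|I|\sim|I'|$.
\end{thm}

\noindent
Let $T_n$ be the interior of the union of the three consecutive atoms $F^{q_{n+1}-q_n}(I_n)$,
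$I_{n+1}$ and $I_n$. From the list of endpoints we see that
\begin{equation}\label{free}
x_i\notin T_n\ \text{ for }1\le i<q_{n+1},\qquad
x_i\notin\inter J_n\ \text{ for }1\le i<q_n+q_{n+1}.
\end{equation}

\section{Holomorphic extensions}\label{s:pairs}

\subsection{Holomorphic commuting pairs}
These were introduced by de~Faria \cite{dF}. We retain only the part of his definition that we
need. A {\it holomorphic pair} $\cH$ consists of $\RR$-symmetric Jordan domains
$U,V,D\Subset\Delta$ and holomorphic maps $\eta,\xi,\nu$ on $U,V,D$ respectively, real and
increasing on the real line, such that:
\begin{itemize}
\item $\eta:U\to\Delta_{\eta(U\cap\RR)}$ and $\xi:V\to\Delta_{\xi(V\cap\RR)}$ are conformal
isomorphisms;
\item $\nu:D\to\Delta_{\nu(D\cap\RR)}$ is a threefold branched covering whose only critical point
is $0$;
\item $\eta$ and $\xi$ extend holomorphically to a neighborhood of $0$, where
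$\eta\circ\xi=\xi\circ\eta=\nu$;
\item $a=\eta(0)<0<b=\xi(0)$, and $(0,b]\subset U$, $[a,0)\subset V$.
\end{itemize}
Let $\cK=\cK(\cH)$ be the set of points having an infinite forward orbit under $\eta|_U$,
$\xi|_V$, $\nu|_D$. It contains $[a,b]$. For de~Faria's pairs it lies in the filled Julia set
\cite[Proposition~II.4]{dF}.

Glue $a$ to $b$ by the conformal germ $\eta^{-1}\circ\xi$. This makes $[a,b]$ an analytic circle.
By the commutation relation, the map $F$ equal to $\eta$ on $[0,b]$ and to $\xi$ on $[a,0]$ is an
analytic critical circle map. We call $\cH$ {\it irrational} if $F$ has no periodic points, and
then apply the notation of \S\ref{s:real} to $F$. The glued point is $x_1$, and $F^2=\nu$ near
$0$. We measure lengths near $0$ in the coordinate of $(a,b)$; this does not affect
Theorem~\ref{real} at deep levels.

A {\it deformation} of $\cH$ is an $\RR$-symmetric quasiconformal homeomorphism $\phi$ of $\CC$
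fixing $0$, whose Beltrami coefficient $\mu$ is invariant under $\eta$, $\xi$, $\nu$ and vanishes
a.e.\ on $\cK$.

\subsection{Quasiconformal conjugacy}
Here is the second result that we quote.

\begin{thm}\label{qc}
Let $f_1,f_2,h$ be as in Theorem~\ref{main}. For large $n$, the first return pair
$(f_i^{q_{n+1}},f_i^{q_n})$ extends, in a linear coordinate at $0$, to an irrational holomorphic
pair $\cH_i$. Near $0$ the map $h$ is the restriction of an $\RR$-symmetric quasiconformal
conjugacy between $\cH_1$ and $\cH_2$, whose Beltrami coefficient vanishes a.e.\ on $\cK(\cH_1)$.
\end{thm}

\noindent
The pairs are provided by the complex bounds, \cite{Ya1} and \cite[Theorem~3.1]{dFdM2}. The map
$h$ is quasisymmetric \cite[\S4]{dFdM1}, and extends by the pull-back theorem
\cite[Theorem~III.1]{dF}, \cite[Theorem~2.3]{dFdM2}. The last clause is the absence of invariant
line fields on the filled Julia set \cite[\S IV]{dF}; see also \cite[\S7]{Ya3}. The combined
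statement is recalled in \cite[\S3.4]{KY}. We need no bound on the dilatation, on the moduli, or
on the shapes of the domains.

\subsection{The return maps}
Fix an irrational pair $\cH$. Each of $\eta^{-1}$, $\xi^{-1}$ and the three branches of $\nu^{-1}$
maps a half of $\Delta$ univalently into a half of $\Delta$. A composition of such maps will be
called a {\it branch}. Branches preserve the Beltrami coefficient of any deformation, and take
points of $\cK$ to points of $\cK$.

The map $F^{-1}$ equals $\eta^{-1}$ on $(a,x_2)$ and $\xi^{-1}$ on $(x_2,b)$. By induction on $k$
we get the following.

\smallskip
\noindent
$(*)$ {\sl If an open interval $T\subset(a,b)$ contains none of $x_2,\dots,x_{k+1}$, then
$F^{-k}|_T$ extends to a univalent map $\Delta_T\to\Delta_{F^{-k}(T)}$, which is a composition of
the maps $\eta^{-1}$ and $\xi^{-1}$.}

\smallskip
\noindent
By (\ref{free}), for large $n$ this applies to $g_n=F^{-(q_{n+1}-2)}$ on $T_n$.

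\begin{lem}\label{returns}
There is a universal $\epsilon>0$ such that the following holds for large $n$.
\begin{enumerate}
\item $\dist(y_n,\partial J_n)\sim|I_n|$.
\item The map $F_n=F^{q_{n+1}}|_{I_n}$ extends holomorphically to the $\epsilon|I_n|$-neighborhood
$N_n$ of $I_n$, with $|F_n'|\lesssim1$ and $|F_n''|\lesssim1/|I_n|$.
\item If $z\in N_n\setminus\cK$, then $F_n(z)\notin\RR\cup\cK$, and $z=\psi(F_n(z))$ for a branch
$\psi$ of the form $\nu^{-1}\circ g_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The interval $I_n$ is the middle atom of $T_{n-1}$. By the real bounds and the Koebe theorem,
$g_{n-1}$ has bounded distortion on it. Now $g_{n-1}(I_n)=\nu([x_{-q_n},0])\subset\nu(I_{n-1})$
and $g_{n-1}([y_n,x_{q_n}])=\nu(I_{n+1})$. Since $\nu$ is cubic at $0$,
\[
\frac{|y_n-x_{q_n}|}{|I_n|}\gtrsim\frac{|\nu(I_{n+1})|}{|\nu(I_{n-1})|}\sim1 .
\]
The distance from $y_n$ to the other end of $J_n$ is at least $|I_{n+1}|$.

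(2) By (1) and the real bounds, $F_n(I_n)=[x_{q_{n+1}},y_n]$ has length $\sim|I_n|$, and
$\Delta_{T_n}$ contains its $c|I_n|$-neighborhood $W$, with $c$ universal. The map $g_n$ takes
$F_n(I_n)$ onto $\nu(I_n)$. By the Koebe theorems, $g_n(W)$ contains the
$c'|\nu(I_n)|$-neighborhood of $\nu(I_n)$, with $c'$ universal. On $D_{2|I_n|}$ we have
$|\nu'|\lesssim|\nu(I_n)|/|I_n|$. So for a small universal $\epsilon$, the map $\nu$ sends the
$2\epsilon|I_n|$-neighborhood of $I_n$ into $g_n(W)$. There we set $F_n=g_n^{-1}\circ\nu$. This
map takes values in $W$, and the Cauchy estimates give the bounds.

(3) We have $\nu(z)=g_n(F_n(z))$. If $F_n(z)$ were real, then $\nu(z)$ would lie in $(a,b)$, and
$z$ in $\cK$. Hence $F_n(z)\in\Delta^\pm$, and the rest is clear.
\end{proof}

\section{Symmetric disks}

\subsection{Cancellation on a symmetric disk}
In this section and the next, $\phi$ is a $2$-quasiconformal homeomorphism of $\CC$ with Beltrami
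coefficient $\mu$, and $u=\dbar\phi\in L^2_{\rm loc}$.

\begin{defn}
A {\it symmetric disk} for $\mu$ is a univalent map $\gamma:\DD\to\CC$ such that $\gamma^*\mu$ is
invariant under $w\mapsto\omega w$. Its {\it center} is $\gamma(0)$ and its {\it size} is
$|\gamma'(0)|$. An integer $j$ is {\it good} for a point $z$ if $D_{2^{-j-2}}(z)$ contains the
image of a symmetric disk of size at least $c_02^{-j}$.
\end{defn}

\noindent
The constant $c_0>0$ will be given a universal value in \S\ref{s:scales}, independently of this
section and the next. A symmetric disk stays symmetric if it is shrunk to $w\mapsto\gamma(tw)$,
$0<t<1$, or is followed by a univalent map preserving $\mu$.

Say that a square $Q$ of side $\ell$ is {\it $A$-balanced} for $u$ if there is a function
$\chi:Q\to\CC$ with
\[
\int_Q\chi=|Q|,\qquad\int_Qu\chi=0,\qquad|\chi(z)-\chi(z')|\le A\,(|z-z'|/\ell)^{1/2}.
\]

\begin{lem}\label{cancel}
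There is a universal $A$ such that every square of side $\ell$ which contains a symmetric disk of
size at least $c_0\ell$ is $A$-balanced for $u$.
\end{lem}

\begin{proof}
Let $\gamma$ be the disk, and let $\tilde\gamma:\DD\to\phi(\gamma(\DD))$ be a Riemann map with
$\tilde\gamma(0)=\phi(\gamma(0))$. Then $G=\tilde\gamma^{-1}\circ\phi\circ\gamma$ is a
$2$-quasiconformal self-map of $\DD$ fixing $0$, with Beltrami coefficient $\gamma^*\mu$. It
conjugates the rotation by $\omega$ to a conformal automorphism of $\DD$ fixing $0$. Since $G$
preserves orientation, this is the same rotation. Thus $G(\omega w)=\omega G(w)$, and
\[
(\dbar G)(\omega w)=\omega^2\,\dbar G(w).
\]
As $\omega^2\ne1$, we get $\int p\,\dbar G=0$ for the radial function $p(w)=\max(0,\tau-|w|)$,
$0<\tau<1$. The chain rule gives $\tilde\gamma'(G)\,\dbar G=u(\gamma)\,\overline{\gamma'}$. After
the substitution $z=\gamma(w)$ the identity becomes $\int u\chi_0=0$, where $\chi_0$ vanishes off
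$\gamma(\DD)$ and
\[
\chi_0(\gamma(w))=p(w)\,v(w),\qquad
v(w)=\frac{\gamma'(0)\,\tilde\gamma'(0)}{\gamma'(w)\,\tilde\gamma'(G(w))}.
\]
By Mori's theorem, $|G(w)-G(w')|\le16|w-w'|^{1/2}$. By the Koebe theorem we can then choose a
universal $\tau$ so that on $D_\tau$ the function $v$ has a universally bounded $1/2$-H\"older
constant and $|v-1|\le1/2$. Hence $\Re\int\chi_0\gtrsim|\gamma'(0)|^2\gtrsim\ell^2$, and the
$1/2$-H\"older constant of $\chi_0$ is $\lesssim\ell^{-1/2}$. Divide $\chi_0$ by its mean over the
square.
\end{proof}

\subsection{The plan of the proof}
On a balanced square the mean of $u$ is controlled by its oscillations on finer scales.
Oscillations on different scales are orthogonal, so they draw on one fixed $L^2$ budget. It
follows that the mean of $u$ is exponentially small in the number of good scales
(\S\ref{s:key}).

For a deformation, good scales come from the dynamics. An orbit which starts at distance $r$ from
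$0$ and escapes must visit a fixed cone at $0$, transversal to the real line, at least
$\operatorname{const}\cdot\log(1/r)$ times. Each visit supplies a new good scale at the starting
point (\S\ref{s:scales}).

Between two visits the orbit may linger near an almost parabolic point, and then consecutive good
scales may be very far apart. Uniform twisting is a condition on every scale, so in \cite{KY} these
gaps have to be analyzed. Here only the number of good scales matters, and the gaps can be ignored.

\section{Key technical lemma}\label{s:key}

\begin{lem}\label{key}
For every $A$ there is $\kappa\in(0,1)$ with the following property. Let $Q_0$ be a square and
$u\in L^2(Q_0)$. Let $N(z)\le\infty$ be the number of $A$-balanced dyadic subsquares of $Q_0$
containing $z$. Then
\[
\Bigl|\frac1{|Q_0|}\int_{Q_0}u\Bigr|^2\le\frac1{|Q_0|}\int_{Q_0}|u|^2\kappa^N .
\]
\end{lem}

\begin{proof}
Let $u_j$ be obtained by averaging $u$ over the dyadic squares of generation $j$, and put
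$d_j=u_{j+1}-u_j$. Let $Q$ be a balanced square of generation $j$, with function $\chi$. On $Q$ we
have $u=u_j+\sum_{i\ge0}d_{j+i}$. On each square of generation $j+i$ in $Q$, the mean of $d_{j+i}$
is zero and the oscillation of $\chi$ is at most $2A\,2^{-i/2}$. So $\int_Qu\chi=0$ implies
$\int_Q|u_j|\le2A\sum_i2^{-i/2}\int_Q|d_{j+i}|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{local}
\int_Q|u_j|^2\le14A^2\sum_{i\ge0}2^{-i/2}\int_Q|d_{j+i}|^2 .
\end{equation}

Let $E_j$ be the union of the balanced squares of generation $j$. Define weights by $W_0=1$,
$W_{j+1}=\kappa W_j$ on $E_j$, and $W_{j+1}=W_j$ off $E_j$. They decrease to $\kappa^N$. Both
$W_j$ and $W_{j+1}$ are constant on squares of generation $j$, so by orthogonality
\begin{equation}\label{step}
\int|u_{j+1}|^2W_{j+1}-\int|u_j|^2W_j=\int|d_j|^2W_{j+1}-(1-\kappa)\int_{E_j}|u_j|^2W_j .
\end{equation}
Since $W_j\le\kappa^{-i-1}W_{j+i+1}$, inequality (\ref{local}) gives
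\[
\sum_j\int_{E_j}|u_j|^2W_j\le B(\kappa)\sum_j\int|d_j|^2W_{j+1},\qquad
B(\kappa)=14A^2\sum_{i\ge0}2^{-i/2}\kappa^{-i-1}.
\]
The sum containing $d_j$ is at most $\int|u|^2$, and $B(\kappa)$ stays bounded as $\kappa\to1$.
Choose $\kappa$ with $(1-\kappa)B(\kappa)\le1$, and sum (\ref{step}) over $j$. The right-hand
sides have a nonnegative sum. The left-hand sides telescope to $\int|u|^2\kappa^N-\int|u_0|^2$.
\end{proof}

\noindent
We return to $u=\dbar\phi$. Let $Q(w)$ be the square of side $s$ centered at $w$, with sides
parallel to the axes, and let $k_s=s^{-2}\mathbf 1_{Q(0)}$.

\begin{cor}\label{average}
There is a universal $\kappa_1\in(0,1)$ with the following property. Let $s=2^{-l}<r$. Suppose
that for a.e.\ $z\in D_r$ with $u(z)\ne0$, at least $m$ integers $j\ge l$ are good for $z$. Then
\[
\int_{D_{r-s}}|u*k_s|^2\le\kappa_1^m\int_{D_r}|u|^2 .
\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{key} to $Q(w)$, with $A$ from Lemma~\ref{cancel}, and call the counting function
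$N_w$. Being balanced is a closed condition on the position of a square, so $N_w(z)$ is
measurable. Integrating over $w\in D_{r-s}$, we bound the left-hand side by
$\int_{D_r}|u(z)|^2\,\mathbb E\,\kappa^{N_w(z)}$, where $\mathbb E$ is the mean over $w\in Q(z)$.

Fix $z$ and choose $w\in Q(z)$ at random. The binary digits of the two coordinates of $z$ relative
to $Q(w)$ are then independent and uniform. For $j\ge l$, let $Q_j\ni z$ be the dyadic subsquare
of $Q(w)$ of side $2^{-j}$. Consider the event that $z$ lies in the concentric square of half the
side. It means that, in each coordinate, the first two digits after those specifying $Q_j$ are
different. These events are independent and have probability $1/4$. If the event occurs, then
$D_{2^{-j-2}}(z)\subset Q_j$; if moreover $j$ is good, then $Q_j$ is balanced. Hence
$\mathbb E\,\kappa^{N_w(z)}\le\kappa_1^m$ with $\kappa_1=(3+\kappa)/4$.
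\end{proof}

\section{Symmetric disks on many scales}\label{s:scales}

Let $\mu$ be the Beltrami coefficient of a deformation of an irrational pair $\cH$. This section
is devoted to the following count.

\begin{prop}\label{count}
There are universal $c_0,\beta>0$ such that, for small $r$ and every $z\in D_r\setminus\cK$, at
least $\beta\log(1/r)$ integers $j$ with $2^{-j}\le r^{1+\beta}$ are good for $z$.
\end{prop}

\noindent
Let $\rho$ be the density of the hyperbolic metric of $\Delta\setminus\RR$. Near $0$ we have
$\rho(z)\sim1/|\Im z|$. Call a point $z\ne0$ {\it steep} if $|\Im z|\ge\theta|z|$, where the
universal constant $\theta>0$ is fixed by the next lemma.

\begin{lem}\label{exit}
There are universal $\theta>0$ and $L>1$ such that every small $z\notin\cK$ can be written as
$z=\psi(z')$, where $z'\notin\cK$ is steep, $|z'|\le L|z|$, and $\psi$ is a branch whose image
does not meet $\nu^{-1}(\RR)$.
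\end{lem}

\begin{proof}
Let $\delta>0$ be a small universal constant. Take the largest $n$ with $|z|<\delta|I_n|$; then
$\delta|I_n|\sim|z|$. The point $z$ lies in the rectangle
\[
B=\{w:\ \dist(\Re w,J_n)<\delta|I_n|,\ \ |\Im w|<\delta|I_n|\}.
\]
The imaginary axis cuts $B$ into two parts. For small $\delta$, the part on the side of $I_n$ lies
in $N_n$, and the part on the side of $I_{n+1}\subset I_{n-1}$ lies in $N_{n-1}$. Let $R=F_n$ on
the first part, including the cut, and $R=F_{n-1}$ on the second.

The map $R$ takes $J_n$ into itself and sends both of its endpoints to $y_n$. By
Lemma~\ref{returns}(1) and (2), $R(B\cap\RR)\subset J_n$ if $\delta$ is small. Since $R'$ is real
on the real line, Taylor's formula gives
\[
|\Re R(w)-R(\Re w)|\lesssim\delta^2|I_n|\qquad(w\in B).
\]
For small $\delta$ it follows that $\dist(\Re R(w),J_n)<\delta|I_n|$. So an orbit of $R$ can leave
$B$ only through the top or the bottom.

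By Lemma~\ref{returns}(3), each step in the $R$-orbit of $z$ is undone by a branch
$\nu^{-1}\circ g_n$ or $\nu^{-1}\circ g_{n-1}$. As $z\notin\cK$, this orbit leaves $B$. Its first
point $z'$ outside $B$ satisfies $\delta|I_n|\le|\Im z'|\le|z'|\lesssim|I_n|$. Let $\psi$ be the
composition of the branches. Its last factor is $\nu^{-1}$, so its image lies in
$\nu^{-1}(\Delta\setminus\RR)$.
\end{proof}

\begin{lem}\label{disk}
For every small steep point $z$ there is a symmetric disk of size $\sim|z|$ which lies in the same
half of $\Delta$ as $z$, inside a hyperbolic ball about $z$ of universal radius.
\end{lem}

\begin{proof}
Choose a conformal germ $\gamma_0$ fixing $0$ with $\nu(\gamma_0(w))=\nu(0)+w^3$, and put
$\sigma(\zeta)=\gamma_0(\omega\gamma_0^{-1}(\zeta))$. Then $\nu\circ\sigma=\nu$, so $\sigma$
preserves $\mu$. Thus the maps $w\mapsto\gamma_0(tw)$, for small $t$, are almost round symmetric
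disks centered at $0$.

Take $n$ with $|I_n|\sim|z|$, and one of these disks which has size $\sim|I_n|$ and lies in
$\Delta_{\inter J_n}$. By (\ref{free}) and $(*)$, the map $F^{-q_{n+1}}$ extends univalently to
$\Delta_{\inter J_n}$ and preserves $\mu$. It sends $0$ to $x=x_{-q_{n+1}}\in I_n$. Since
$|F_n'|\lesssim1$, its derivative at $0$ is $\gtrsim1$. For the same reason
$|x|\gtrsim|F_n(x)-F_n(0)|=|I_{n+1}|$, so $|x|\sim|I_n|$. We obtain a symmetric disk of size
$\gtrsim|x|$ centered at $x$. Shrink it so that it has size $\sim|x|$ and lies in $D_{|x|/2}(x)$.
As $\sigma(\zeta)=\omega\zeta+O(\zeta^2)$, one of the maps $\sigma$, $\sigma^{-1}$ carries it to
the required disk.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Let $m$ be the integer part of $\log(1/r)/(2\log L)$. Starting from $z_0=z$, apply
Lemma~\ref{exit} $m$ times. We get steep points $z_1,\dots,z_m$ and branches $\psi_i$ with
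$\psi_i(z_i)=z_{i-1}$. All these points are small, because $|z_i|\le L^mr\le r^{1/2}$. Put
\[
\Psi_i=\psi_1\circ\dots\circ\psi_i,\qquad t_i=|\Psi_i'(z_i)|/\rho(z_i).
\]
By the Schwarz lemma, $t_1\le1/\rho(z)\lesssim r$.

The set $\nu^{-1}(\RR)$ contains arcs issuing from $0$ at the angles $\pm\pi/3$. For $i\ge2$ the
point $z_{i-1}$ is steep, so the image of $\psi_i$ omits a point at a bounded hyperbolic distance
from $z_{i-1}$. Hence $\psi_i$ contracts the hyperbolic metric at $z_i$ by a universal factor
$\lambda<1$. This says that $t_i\le\lambda t_{i-1}$.

The branch $\Psi_i$ is univalent on a half of $\Delta$ and preserves $\mu$. By the Koebe theorem
it carries the disk of Lemma~\ref{disk} at $z_i$ to a symmetric disk of size $\sim t_i$ inside
$D_{Ct_i}(z)$, with $C$ universal. Therefore, for a suitable universal $c_0$, the integer $j$
defined by $Ct_i\le2^{-j-2}<2Ct_i$ is good for $z$. Since $t_i\le\lambda t_{i-1}$, each $j$ arises
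from boundedly many $i$. The indices $m/2\le i\le m$ thus give $\gtrsim m$ different good
integers, all with $2^{-j}\lesssim\lambda^{m/2}r$.
\end{proof}

\section{Proof of the rigidity theorem}

\begin{proof}[Proof of Theorem~\ref{complex}]
Fix a universal $\alpha\in(0,1)$ with $4\alpha\le\beta$ and $12\alpha\le\beta\log(1/\kappa_1)$.

\medskip
\noindent
{\it Step 1: approximation by holomorphic functions.}
Suppose first that $\phi$ is $K$-quasiconformal with $K=1+\alpha/2$. Let $r$ be small, let $M$ be
the maximum of $|\phi|$ on $\overline{D_r}$, and let $s$ be the power of $2$ with
$r^{1+4\alpha}\le s<2r^{1+4\alpha}$. The function $u=\dbar\phi$ vanishes a.e.\ on $\cK$, and
$\int_{D_r}|u|^2\le|\phi(D_r)|\le\pi M^2$. Proposition~\ref{count} and Corollary~\ref{average}
give
\[
\|u*k_s\|_{L^2(D_{r-s})}\lesssim r^{6\alpha}M .
\]
Put $\tilde\phi=\phi*k_s*k_s$. By the Cauchy--Schwarz inequality and the H\"older continuity of
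$\phi$, on $D_{r/2}$ we have
\[
|\dbar\tilde\phi|\lesssim r^{6\alpha}M/s\le r^{2\alpha-1}M,\qquad
|\phi-\tilde\phi|\lesssim(s/r)^{1/2}M\lesssim r^{2\alpha}M .
\]
Subtract from $\tilde\phi$ the Cauchy transform of $\mathbf 1_{D_{r/2}}\dbar\tilde\phi$, whose
modulus is $\lesssim r^{2\alpha}M$. The result $P_r$ is holomorphic in $D_{r/2}$. Since
$M=O(r^{1/K})=O(r^{1-\alpha})$,
\begin{equation}\label{approx}
\phi-P_r=O(r^{1+\alpha})\quad\text{on }D_{r/2}.
\end{equation}

\medskip
\noindent
{\it Step 2: the expansion at $0$.}
Let $r$ run through the small powers of $2$. By (\ref{approx}) and the Cauchy estimates, on
$D_{r/8}$ we have $P_r'-P_{r/2}'=O(r^\alpha)$ and $P_r''-P_{r/2}''=O(r^{\alpha-1})$. Sum the first
estimate over the radii below $r$, and the second over the radii above $r$. We find a number $c$
such that
\[
P_r'(0)=c+O(r^\alpha),\qquad P_r''=O(r^{\alpha-1})\ \text{ on }D_{r/8}.
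\]
Also $P_r(0)=O(r^{1+\alpha})$. Choosing $r$ with $r/16\le|z|<r/8$, we obtain
$\phi(z)=cz+O(|z|^{1+\alpha})$. The H\"older continuity of $\phi^{-1}$ gives
$|z|^{1+\alpha/2}=O(|\phi(z)|)$, so $c\ne0$.

\medskip
\noindent
{\it Step 3: arbitrary dilatation.}
Let $\phi$ be any deformation, with Beltrami coefficient $\mu$. For $0\le t\le1$ let $\phi_t$ be
the quasiconformal map with coefficient $t\mu$ which fixes $0$ and $1$. It is $\RR$-symmetric, and
$\phi=\phi(1)\phi_1$. The coefficient $t\mu$ is invariant under $\eta,\xi,\nu$. It is also
invariant under the germs $\eta=\xi^{-1}\circ\nu$ and $\xi=\eta^{-1}\circ\nu$ at $0$. So $\phi_t$
conjugates $\cH$ to an irrational holomorphic pair $\cH_t$, with $\cK(\cH_t)=\phi_t(\cK)$, and
$\phi_{t'}\circ\phi_t^{-1}$ is a deformation of $\cH_t$. Its dilatation is at most $1+\alpha/2$
once $|t'-t|$ is below a threshold depending only on $\|\mu\|_\infty$. Thus $\phi$ is a finite
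composition of maps of the form $cz+O(|z|^{1+\alpha})$ with $c\ne0$, and it has this form itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H$ be the conjugacy of Theorem~\ref{qc}. Extend its Beltrami coefficient by zero to $\CC$,
and let $\phi$ be the solution of the Beltrami equation fixing $0$ and $1$. Then $\phi$ is a
deformation of $\cH_1$, and $H\circ\phi^{-1}$ is conformal near $0$. By Theorem~\ref{complex},
$H(z)=cz+O(|z|^{1+\alpha})$ with $c\ne0$. Restricting to the real line gives the expansion of $h$,
and $c>0$ because $h$ is increasing.
\end{proof}

\section{Concluding remarks}

The exponent $\alpha$ is determined by the constant in the real bounds alone. The complex bounds
serve only to produce one quasiconformal conjugacy, and Step~3 makes its dilatation irrelevant.
The absence of invariant line fields is used only to discard the non-escaping points in
Proposition~\ref{count}.

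The count of good scales is what singles out the critical point. There the lengths $|I_n|$
decrease at most geometrically, so a disk of radius $r$ is $\gtrsim\log(1/r)$ levels deep. In an
almost parabolic passage, one level can span arbitrarily many scales. This is consistent with
Avila's examples \cite{Av} of analytic critical circle maps which have the same rotation number
but are not $C^{1+\alpha}$ conjugate on the whole circle.

In \cite{KY} the Main Theorem is applied to the convergence of renormalizations and to the
hyperbolicity of the renormalization horseshoe. Those applications use only its statement, and we
do not repeat them.

\end{document}
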